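\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\title[Explicit Gaps Between $E_2$-Numbers]{Densely Divisible Moduli and Explicit Gaps Between $E_2$-Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $E_2$-number is a product of two distinct primes. We prove unconditionally that intervals of length $90$, $200$, $426$ and $816$ infinitely often contain four, five, six and seven $E_2$-numbers, respectively. The previous bounds, due to Goldston, Panidapu and Schettler, were $94$, $240$, $576$ and $1440$. We extend Sono's multidimensional sieve to moduli beyond the Bombieri--Vinogradov range, and we evaluate the resulting integrals by Laplace transforms.
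\end{abstract}

\maketitle

\section{Introduction}

Let $p_n$ be the $n$th prime and put $H_\nu=\liminf_{n\to\infty}(p_{n+\nu}-p_n)$. Building on the sieve of Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY}, Zhang \cite{Zhang} proved that $H_1$ is finite. His main input was an equidistribution estimate for primes to smooth moduli beyond the range of the Bombieri--Vinogradov theorem, and this was later strengthened by the Polymath project \cite{PolyA}. The multidimensional sieve of Maynard \cite{May} and Tao showed that every $H_\nu$ is finite, and it led to $H_1\le 246$ in \cite{PolyB} without any estimate of Zhang's type. Recently Stadlmann \cite{Sta} lowered this bound by combining the two kinds of equidistribution; see also \cite{OAI}.

Now let $q_n$ be the $n$th $E_2$-number, that is, the $n$th product of two distinct primes, and put
\[G_\nu=\liminf_{n\to\infty}(q_{n+\nu}-q_n).\]
Given $0<\eta\le 1/4$ and a large $N$, an $E_2$-number $pp'$ is called \emph{sifted} if $N^\eta<p\le N^{1/2}<p'$. We write $\widetilde G_\nu$ for the least $H$ such that, for some fixed $\eta$ and arbitrarily large $N$, an interval of length $H$ starting beyond $N$ contains $\nu+1$ sifted $E_2$-numbers. Thus $G_\nu\le\widetilde G_\nu$. A set of $k$ integers is \emph{admissible} if it misses a residue class modulo every prime, and $H(k)$ is the least diameter of such a set. The Hardy--Littlewood conjectures predict that $\widetilde G_\nu=H(\nu+1)$.

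Goldston, Graham, Pintz and Y{\i}ld{\i}r{\i}m \cite{GGPY} proved that $\widetilde G_1\le 6$ and that every $\widetilde G_\nu$ is finite. Sono \cite{Sono} adapted the multidimensional sieve to $E_2$-numbers, and Zhao \cite{Zhao} deduced from Sono's sieve that $G_\nu\le\exp((\pi+o(1))\sqrt\nu)$ as $\nu\to\infty$. For small $\nu\ge2$ the best bounds known to us are due to Goldston, Panidapu and Schettler. They proved $\widetilde G_2\le32$ in \cite{GPS1}, and in \cite{GPS2} they treated $3\le\nu\le6$ by evaluating Sono's integrals for symmetric polynomials. We improve all four of the new unconditional bounds in \cite{GPS2}.

\begin{theorem}\label{main}
Let $(\nu,k)$ be one of $(3,22)$, $(4,43)$, $(5,79)$, $(6,138)$. There is an $\eta>0$ with the following property. For every admissible set $\{h_1,\dots,h_k\}$ and every sufficiently large $N$, there is an $n\in(N,2N]$ such that at least $\nu+1$ of the $n+h_i$ are sifted $E_2$-numbers. In particular, $G_\nu\le\widetilde G_\nu\le H(k)$, and the last column of Table~\ref{gaps} holds unconditionally.
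\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}
$\nu$ & Conjectured & Conditional \cite{GPS2} & Unconditional \cite{GPS2} & Theorem \ref{main}\\ \hline
3 & $8$  & $H(10)=32$  & $H(23)=94$    & $H(22)=90$\\
4 & $12$ & $H(16)=60$  & $H(49)=240$   & $H(43)=200$\\
5 & $16$ & $H(25)=110$ & $H(102)=576$  & $H(79)=426$\\
6 & $20$ & $H(37)=168$ & $H(225)=1440$ & $H(138)=816$
\end{tabular}
\medskip
\caption{Conjectured Values and Upper Bounds for $\widetilde G_\nu$}\label{gaps}
\end{table}

The values of $H(k)$ are those tabulated in \cite{Eng}. The conditional column assumes the Elliott--Halberstam conjecture for primes and for sifted $E_2$-numbers. Theorem~\ref{main} falls well short of that column and of the conjectured values, and we do not improve the known bounds for $\nu=1,2$.

The proof has three ingredients. First, we deduce from the Type I, II and III estimates of \cite{PolyA} that sifted $E_2$-numbers are equidistributed to densely divisible moduli of size up to nearly $N^{14/27}$ (Theorem~\ref{dist}). Second, we build a sieve that can use these moduli (Theorem~\ref{sieve}). It incorporates the enlarged simplex of \cite{PolyB}, and it treats small and large moduli by different theorems, as was done for primes in \cite{Sta,OAI}. Third, we use test functions of Maynard's product shape whose factors are sums of three exponentials. Their integrals reduce to rapidly convergent series of elementary terms (Theorem~\ref{series}).

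\section{Theorems of Polymath and an Extension of Sono's Sieve}

Throughout, $N\to\infty$ and $\cL=\log N$. For finitely supported $f$ and $(a,q)=1$, let
\[\Delta(f;q,a)=\sum_{n\equiv a\ (\mathrm{mod}\ q)}f(n)-\frac1{\varphi(q)}\sum_{(n,q)=1}f(n).\]
We use the terminology of \cite[Section 2]{PolyA}. An integer $q$ is \emph{$y$-densely divisible} if it has a divisor in $[x/y,x]$ for each $1\le x\le yq$. A \emph{sequence at scale $S$} is supported on $n\asymp S$ and is bounded by $\tau(n)^{O(1)}\cL^{O(1)}$. It is \emph{smooth} if it has the form $\phi(n/S)$ with $\phi^{(j)}\ll_j\cL^{O_j(1)}$ for all $j$. A sequence $f$ at scale $S$ is \emph{Siegel--Walfisz} if
\[\Delta(f1_{(\cdot,r)=1};q,a)\ll_A\tau(qr)^{O(1)}S\cL^{-A}\qquad\text{for every }A.\]

Fix $\varpi,\delta>0$ with $108\varpi+30\delta<1$. Let $\cQ$ be the set of squarefree $q\le N^{1/2+2\varpi}$ that are either $N^\delta$-densely divisible or at most $N^{1/2-\delta/2}$. Let $a$ be any integer with no prime factor up to $N$. All estimates below are uniform in $a$.

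\begin{theorem}[Polymath, \cite{PolyA}]\label{poly}
There is a $\sigma_0\in(1/10,1/2)$ such that
\begin{equation}\label{equi}
\sum_{q\in\cQ}|\Delta(f;q,a)|\ll_A N\cL^{-A}\qquad\text{for every }A
\end{equation}
whenever $f$ is a convolution of one of the following kinds, the product of the scales being $\asymp N$.
\begin{enumerate}
\item $f=f_0*f_1$, where $f_1$ is Siegel--Walfisz at a scale $S$ with $N^{1/2-\sigma_0}\ll S\ll N^{1/2}$.
\item $f=f_0*f_1*f_2*f_3$, where $f_1,f_2,f_3$ are smooth at scales $S_i$ with $N^{2\sigma_0}\ll S_i\ll N^{1/2-\sigma_0}$ and $S_iS_j\gg N^{1/2+\sigma_0}$ for $i\ne j$.
\end{enumerate}
\end{theorem}

For the small moduli this is the bilinear Bombieri--Vinogradov theorem \cite[Theorem 2.9]{PolyA}, which goes back to Motohashi \cite{Mot}. For the other moduli it follows from parts (i), (iv) and (v) of \cite[Theorem 2.8]{PolyA}. Their hypotheses are $\varpi<1/12$ and
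\[54\varpi+15\delta+5\sigma_0<1,\qquad 68\varpi+14\delta<1,\qquad \sigma_0>\tfrac1{18}+\tfrac{28}9\varpi+\tfrac29\delta,\]
and these hold when $\sigma_0$ is slightly larger than $1/10$. We now adapt the reduction in \cite[Section 3]{PolyA} to products of two primes.

\begin{theorem}\label{dist}
Fix $0<\eta\le1/4$. Let $\beta_Y$ be the indicator function of the integers $pp'\in(N,2N]$ with $p,p'$ prime and $N^\eta<p\le Y$. Then for every $A$,
\[\sum_{q\in\cQ}\ \max_{Y\le N^{1/2}}|\Delta(\beta_Y;q,a)|\ll_A N\cL^{-A}.\]
\end{theorem}

\begin{proof}
If $f_-\le f\le f_+$, then
\[|\Delta(f;q,a)|\le|\Delta(f_-;q,a)|+|\Delta(f_+;q,a)|+\frac1{\varphi(q)}\sum_n(f_+(n)-f_-(n)).\]
Let $B=A+3$. Round $\log Y$ up and down to multiples of $\cL^{-B}$, and smooth the conditions on $\log p$ and $\log pp'$ over intervals of length $\cL^{-B}$. This gives $O(\cL^{B+1})$ pairs $f_\pm$ with $\sum(f_+-f_-)\ll N\cL^{1-B}$, and every $\beta_Y$ lies between the members of one pair. It therefore suffices to prove \eqref{equi} for
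\[f(n)=\sum_{pp'=n}(\log p)(\log p')\,\phi(\log p,\log p').\]
Here $\phi$ has derivatives of order $j$ that are $O_j(\cL^{Bj})$, and it restricts the sum to $p,p'\ge N^\eta/2$ and $N/2\le n\le3N$.

We may replace $(\log p)(\log p')$ by $\Lambda(m)\Lambda(m')$, summed over all $mm'=n$. To see this, suppose that $m$ is a proper prime power, and note that $q\le N^{0.52}$. Apart from the prime squares exceeding $N^{0.9}$, there are $O(N^{0.45})$ such $m$. Each has $O(N/(mq)+1)$ cofactors in a given progression. For the prime squares exceeding $N^{0.9}$, fix $m'\le3N^{0.1}$; then $\sqrt m$ lies in at most $\tau(q)$ classes modulo $q$. The total effect on \eqref{equi} is $O(N^{1-\eta/2+o(1)}+N^{0.97+o(1)})$.

Apply Heath-Brown's identity of order $10$ to both copies of $\Lambda$, and insert a smooth dyadic partition in each variable. Then separate the variables by Fourier inversion of $\phi$. Frequencies larger than $\cL^{B+1}$ change $f(n)$ by $O_C(\tau(n)^{O(1)}\cL^{-C})$ for every $C$. This is negligible by the bound for divisor sums in progressions \cite[Lemma 1.3]{PolyA}.

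We are left with convolutions of at most $40$ sequences whose scales have product $\asymp N$. Each factor is either smooth, or is a truncated M\"obius function times a smooth sequence at a scale $\ll N^{1/10}$. Each factor whose scale is at least a fixed power of $N$ is Siegel--Walfisz, and so is any subconvolution containing it.

By the combinatorial lemma \cite[Lemma 3.1]{PolyA}, either the factors can be grouped as in Theorem~\ref{poly}, or one factor has scale $\gg N^{1/2+\sigma_0}$. Here we use that factors of scale $\gg N^{2\sigma_0}$ must be smooth. In the last case the long factor has discrepancy $N^{o(1)}$ in each progression. The sum in \eqref{equi} is then $\ll N^{1+2\varpi-\sigma_0+o(1)}$, which is acceptable.
\end{proof}

We turn to the sieve. Put $R=N^{1/4}$ and $\|r\|=\log r/\log R$. Let $W$ be the product of the primes up to $D_0=\log\log\log N$, and let $\cB=\varphi(W)W^{-1}\log R$. For fixed $t>0$ we have the standard estimate
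\begin{equation}\label{mean}
\sum_{\|r\|\le t,\ (r,W)=1}\frac{\mu^2(r)}{\varphi(r)}=(t+o(1))\cB.
\end{equation}
Sums over $\br=(r_1,\dots,r_k)$ are restricted to tuples whose product $r$ is squarefree and coprime to $W$. In such sums $\bt=(\|r_1\|,\dots,\|r_k\|)$. A dash, as in $\br'$, $r'$ and $\bt'$, means that the first coordinate is omitted.

\begin{assumption}\label{shape}
The parameters $1\le M\le L\le1.2$ and $0<u_0<u_1<u_2<u_3=2/3$ satisfy
\begin{equation}\label{level}
27(L+M-2)+15u_0<2.
\end{equation}
For $t_1,\dots,t_k\ge0$ with sum $s\le L$ we have
\[F(t_1,\dots,t_k)=(L+c-s)\prod_{i=1}^kg(t_i),\qquad g(t)=\sum_{m=1}^3a_me^{-\alpha_mt},\]
and $F=0$ elsewhere. The constants $c,a_m,\alpha_m$ are positive, and $a_1=1$.
\end{assumption}

\begin{definition}
Let $U(r,u)$ be the sum of $\|p\|$ over the primes $p\mid r$ with $\|p\|\ge u$. Let $\cG$ be the set of squarefree $r$ coprime to $W$ such that
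\begin{equation}\label{good}
U(r,u_j)\le1-u_{j+1}/2\qquad(j=0,1,2).
\end{equation}
With $K(t)=\log(4/t-1)$, define
\begin{align*}
I&=\int F(\bt)^2\,d\bt,\\
J&=\int_{t_2+\dots+t_k\le M}\iint F(t,\bt')F(v,\bt')K(\max(t,v))\,dt\,dv\,d\bt',\\
E&=\limsup_{N\to\infty}\ \cB^{-k}\sum_{\br:\ r\notin\cG}\frac{F(\bt)}{\varphi(r)}\int F(t,\bt')K(t)\,dt.
\end{align*}
\end{definition}

When $L=M=1$, the quotient $kJ/(4I)$ is Sono's ratio at level $1/2$. This follows from the completion of the square in \cite{GPS2,Zhao}. The quantity $E$ measures the cost of restricting the weights to $\cG$.

Take $\delta=u_0/4$, and take $\varpi$ slightly larger than $(L+M-2)/8$. By \eqref{level} we can do this with $108\varpi+30\delta<1$. Note that $\cG$ is closed under taking divisors.

\begin{lemma}\label{moduli}
If $d,e\in\cG$, $\|d\|\le L$ and $\|e\|\le M$, then $W[d,e]\in\cQ$ for large $N$.
\end{lemma}

\begin{proof}
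Let $q=[d,e]$, so that $Wq\le N^{1/2+2\varpi}$. If $\|q\|<2-u_0$, then $Wq\le N^{1/2-\delta/2}$ and we are done. Otherwise let $p\mid q$ with $\|p\|\ge u_0$. The last condition in \eqref{good} gives $\|p\|\le2/3$, so $u_j\le\|p\|\le u_{j+1}$ for some $j$. Then
\[\sum_{p'\mid q,\ p'<p}\|p'\|\ge\|q\|-U(d,u_j)-U(e,u_j)\ge u_{j+1}-u_0\ge\|p\|-u_0.\]
Thus each prime factor of $Wq$ is at most $N^\delta$ times the product of the smaller ones. Adjoining the primes in increasing order, we see by induction that consecutive divisors of $Wq$ have ratio at most $N^\delta$ (this criterion is Tenenbaum's \cite{Ten}). Hence $Wq$ is $N^\delta$-densely divisible.
\end{proof}

\begin{theorem}\label{sieve}
Under Assumption~\ref{shape}, suppose that $k(J-2E)>4\nu I$. Then there is an $\eta>0$ such that, for every admissible $\{h_1,\dots,h_k\}$ and every large $N$, some $n\in(N,2N]$ has at least $\nu+1$ sifted $E_2$-numbers among the $n+h_i$.
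\end{theorem}

\begin{proof}
Choose $n_0$ such that every $n_0+h_i$ is coprime to $W$. All sums over $n$ are over $N<n\le2N$ with $n\equiv n_0\pmod W$. For squarefree $r$ put
\[\psi_r(m)=\prod_{p\mid r}\frac{1-p1_{p\mid m}}{p-1}=\frac1{\varphi(r)}\sum_{d\mid(r,m)}\mu(d)d.\]
Our sieve weight is $A(n)^2$, where
\[A(n)=\sum_{\br}y(\br)\prod_{i=1}^k\psi_{r_i}(n+h_i),\qquad y(\br)=F(\bt)1_{\cG}(r).\]
Expanding the $\psi_{r_i}$ expresses $A(n)$ as a sum over $d_i\mid n+h_i$ with coefficients $\ll\cL^{O(1)}$. These are supported on $d=d_1\cdots d_k\in\cG$ with $\|d\|\le L$.

\smallskip\noindent\emph{Mean values.}
Let $\mathbb E$ denote the mean over a complete period in $n$. The mean of $\prod_i\psi_{r_i}(n+h_i)\psi_{s_i}(n+h_i)$ is a product of local factors. The factor at $p$ is $1/(p-1)+O(p^{-2})$ if $p$ divides $r_i$ and $s_i$ for the same $i$. It is $O(p^{-2})$ at every other prime dividing $rs$. All these primes exceed $D_0$. So for bounded arrays $y_1,y_2$ supported on $\|r\|\le L$, with associated sums $A_1,A_2$, we obtain from \eqref{mean}
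\begin{equation}\label{orth}
\mathbb E(A_1A_2)=\sum_{\br}\frac{y_1(\br)y_2(\br)}{\varphi(r)}+O(\cB^k/D_0).
\end{equation}
Let $\mathbb E^*$ be the mean over those $n$ for which $n+h_1$ is coprime to the period. For arrays in the coordinates $2,\dots,k$, the local factors obey the same estimates under $\mathbb E^*$. Hence \eqref{orth} holds for $\mathbb E^*$ with $k-1$ in place of $k$.

Since $R^{2L}\le N^{0.6}$, counting integers in progressions and using \eqref{orth} and \eqref{mean} gives
\begin{equation}\label{S1}
\sum_nA(n)^2\le(I+o(1))\frac{N\cB^k}{W}.
\end{equation}

\smallskip\noindent\emph{The weight at an $E_2$-number.}
Let $\beta$ be the indicator function of the sifted $E_2$-numbers. Suppose that $n+h_1=pp'$ is sifted, and put $u=\|p\|$. For $\|r_1\|\le L$ and $p\nmid r_1$ we have $\psi_{r_1}(pp')=-\psi_{pr_1}(pp')=1/\varphi(r_1)$.

Let $\cG_u$ be the set of $r\in\cG$ that still satisfy \eqref{good} when one further prime of size $u$ is counted in $U$. Define
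\[y_u(\br')=\sum_{r_1}\frac{F(t_1,\bt')1_{\cG}(r)-F(t_1+u,\bt')1_{\cG_u}(r)}{\varphi(r_1)},\]
and let $A_u(n)=\sum_{\br'}y_u(\br')\prod_{i\ge2}\psi_{r_i}(n+h_i)$. Pairing $r_1$ with $pr_1$ in $A(n)$ gives this same expression, except in the terms with $p\mid r$. Those terms total $O(N^{o(1)}/p)$, because $p\nmid n+h_i$ for $i\ge2$. Hence $A(n)=A_u(n)+O(N^{-\eta+o(1)})$. Both sides are $O(N^{o(1)})$, so this error is negligible.

Put $T_u(\bt')=\int_0^uF(t,\bt')\,dt$. Define $B_u(n)$ in the same way as $A_u(n)$, but from the array
\[f_u(\br')=\cB\,T_u(\bt')\,1_{\cG}(r')\,1_{\|r'\|\le M}.\]
Following \cite{PolyB}, we use the inequality $A_u^2\ge2A_uB_u-B_u^2$.

\smallskip\noindent\emph{Equidistribution.}
Expand $2A_uB_u-B_u^2$ as a divisor sum. Each nonzero term restricts $n+h_1$ to one class modulo $Wq$, where $q=[d,e]$, and $Wq\in\cQ$ by Lemma~\ref{moduli}. The class belongs to the set $\mathcal A_q$ of those $a$ that are congruent to $n_0+h_1$ modulo $W$, and to one of the $h_1-h_i$ $(i\ge2)$ modulo each prime factor of $q$.

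The functions $F(t_1+u,\bt')1_{\cG_u}(r)$ and $T_u(\bt')$ are bounded and monotone in $u$. So each coefficient has size and total variation $\ll\cL^{O(1)}$ as a function of $u$. By partial summation in $p$, the total error in replacing each class by the average over the reduced classes is
\[\ll\cL^{O(1)}\sum_{Wq\in\cQ}\tau(q)^2\sum_{a\in\mathcal A_q}\Delta^*(Wq,a),\qquad \Delta^*(q,a)=\max_{Y\le N^{1/2}}|\Delta(\beta_Y;q,a)|.\]
Average Theorem~\ref{dist} over all choices of an index $i\ge2$ for each prime in $(D_0,N]$. This gives
\[\sum_{Wq\in\cQ}\frac1{|\mathcal A_q|}\sum_{a\in\mathcal A_q}\Delta^*(Wq,a)\ll_AN\cL^{-A}.\]
We have $|\mathcal A_q|\le\tau(q)^k$, and trivially $\Delta^*(Wq,a)\ll N/\varphi(q)$. The Cauchy--Schwarz inequality now shows that the total error is $O_A(N\cL^{-A})$ for every $A$. Dropping the condition that the $E_2$-number be coprime to $q$ costs $O(N^{1-\eta+o(1)})$. Therefore
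\begin{equation}\label{reduce}
\sum_n\beta(n+h_1)A(n)^2\ge\frac1{\varphi(W)}\sum_{N<m\le2N}\beta(m)\,\mathbb E^*(2A_uB_u-B_u^2)+O(N\cL^{-1}),
\end{equation}
where $u=\|p\|$ for the smaller prime factor $p$ of $m$.

\smallskip\noindent\emph{The main term.}
Both $y_u$ and $f_u$ are $O(\cB)$. By \eqref{orth}, the mean in \eqref{reduce} is
\[\sum_{\br'}\frac{2y_u(\br')f_u(\br')-f_u(\br')^2}{\varphi(r')}+o(\cB^{k+1}).\]
Let $\Omega(\br')=\sum_{r_1:\,r\notin\cG}F(\bt)/\varphi(r_1)$. Since $F\ge0$, \eqref{mean} gives $y_u\ge\cB T_u-\Omega$ up to an error
\[o(\cB)+O\Bigl(\cB\sum_{p\mid r'}1/p\Bigr),\]
whose second part comes from the condition $(r_1,r')=1$. This error is $o(\cB)$ on average over $\br'$.

If $r'\notin\cG$, then $r\notin\cG$ for every $r_1$. In that case $\Omega\ge\cB T_u$ up to the same error, and so $\cB^2T_u^2-2\cB T_u\Omega\le0$ up to a negligible amount. Hence, uniformly in $u$,
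\[\mathbb E^*(2A_uB_u-B_u^2)\ge\sum_{\|r'\|\le M}\frac{\cB^2T_u(\bt')^2-2\cB\,T_u(\bt')\,\Omega(\br')}{\varphi(r')}+o(\cB^{k+1}).\]

By the prime number theorem, the values of $u$ in \eqref{reduce} have asymptotic density $N\cL^{-1}du/(u(1-u/4))$ on $[4\eta,2]$. Moreover
\[\int_t^2\frac{du}{u(1-u/4)}=K(t),\qquad\frac{\cB}{\varphi(W)\cL}=\frac1{4W}.\]
Integrating over $u$, we find that
\[\sum_n\beta(n+h_1)A(n)^2\ge(J_\eta-2E+o(1))\frac{N\cB^k}{4W},\]
where $J_\eta$ is defined like $J$ but with the kernel $K(\max(t,v,4\eta))$. By symmetry the same bound holds for each $h_i$. Since $J_\eta\to J$ as $\eta\to0$, comparison with \eqref{S1} shows that
\[\sum_n\Bigl(\sum_{i=1}^k\beta(n+h_i)-\nu\Bigr)A(n)^2>0\]
for small fixed $\eta$ and all large $N$. The theorem follows.
\end{proof}

\section{Explicit Computations}

Write $\widehat f(z)=\int_0^\infty f(t)e^{-zt}\,dt$. The transforms of $g(t)^2$, $(t+c)^2$ and $t+c$ are
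\[P(z)=\sum_{m,m'}\frac{a_ma_{m'}}{z+\alpha_m+\alpha_{m'}},\qquad X(z)=\frac2{z^3}+\frac{2c}{z^2}+\frac{c^2}z,\qquad Y(z)=\frac1{z^2}+\frac cz.\]
Let $K_1(t)=\log(4/t)-0.3t$, so that $K_1(t)\le K(t)\le\log(4/t)$ for $0<t\le1.2$. With $\gamma$ denoting Euler's constant, the transform of $gK_1$ is
\[\kappa(z)=\sum_ma_m\left(\frac{\log(4(z+\alpha_m))+\gamma}{z+\alpha_m}-\frac{0.3}{(z+\alpha_m)^2}\right).\]
The inner double integral in $J$ is bounded below in terms of
\[Q(\ell)=\int_0^\ell\!\!\int_0^\ell g(t)g(v)(\ell+c-t)(\ell+c-v)K_1(\max(t,v))\,dt\,dv.\]

\begin{lemma}\label{fiber}
We have
\[\widehat Q(z)=2\sum_m\frac{a_m}{\alpha_m}\left[\Bigl(X(z)-\frac{Y(z)}{\alpha_m}\Bigr)\bigl(\kappa(z)-\kappa(z+\alpha_m)\bigr)-Y(z)\kappa'(z)\right].\]
Furthermore, for $0<\ell\le L$,
\[Q(\ell)\le Q^+(\ell):=V(\ell)^2\left(\log\frac{4g(0)(\ell+c)}{V(\ell)}+\frac12\right),\]
where
\[V(\ell)=\int_0^\ell g(t)(\ell+c-t)\,dt=\sum_m\frac{a_m}{\alpha_m}\Bigl(\ell+\Bigl(c-\frac1{\alpha_m}\Bigr)(1-e^{-\alpha_m\ell})\Bigr).\]
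\end{lemma}

\begin{proof}
Use symmetry to restrict to $v\le t$, and integrate over $\ell\ge t$ first. This gives
\[\widehat Q(z)=2\int_0^\infty g(t)K_1(t)e^{-zt}\int_0^tg(v)\bigl(X(z)+(t-v)Y(z)\bigr)\,dv\,dt.\]
The inner integral is $\sum_m(a_m/\alpha_m)[(X-Y/\alpha_m)(1-e^{-\alpha_mt})+Yt]$, which proves the formula.

For the inequality, put $\theta(u)=\int_0^{\min(u,\ell)}g(t)(\ell+c-t)\,dt$. Replacing $K_1(t)$ by $\log(4/t)$ gives $Q(\ell)\le\int_0^4\theta(u)^2\,du/u$. Now insert the bound $\theta(u)\le\min(V(\ell),g(0)(\ell+c)u)$ and integrate.
\end{proof}

We invert these transforms by the classical Fourier series method (see \cite{AW}).

\begin{definition}
Fix $\sigma>4$. For $j\in\mathbb Z$ put $z_j=\sigma+4j\sqrt{-1}$, and let
\begin{gather*}
Z=\frac2\pi e^{\sigma L}X(\sigma)P(\sigma)^k,\qquad \varepsilon=\frac{0.06\,e^{4L}P(4)^{k-1}}{Z\,(e^{(\sigma-4)\pi/2}-1)},\\
\xi_j=\frac2{\pi Z}\Re\bigl(e^{z_jL}X(z_j)P(z_j)^k\bigr),\qquad
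\zeta_j=\frac2{\pi Z}\Re\bigl(e^{z_jL}\widehat Q(z_j)P(z_j)^{k-1}\bigr),\\
d^*=\sum_{j\in\mathbb Z}\ \max_{M\le s\le L}\Re\left(e^{(z_j-\sigma)s}\frac{P(z_j)^{k-1}}{P(\sigma)^{k-1}}\right),\qquad
\Gamma=\int_0^{L-M}\frac{Q^+(\ell)e^{-\sigma\ell}}{X(\sigma)P(\sigma)}\,d\ell.
\end{gather*}
\end{definition}

\begin{theorem}\label{series}
Under Assumption~\ref{shape}, suppose that $c\le0.03$ and that $|Q(\ell)|\le1.5(\ell+c)^2$ for all $\ell\ge0$. Then
\[I\le Z\sum_{j\in\mathbb Z}\xi_j,\qquad J\ge Z\Bigl(\sum_{j\in\mathbb Z}\zeta_j-\varepsilon-d^*\Gamma\Bigr).\]
\end{theorem}

\begin{proof}
Extend all functions by zero to the negative axis, and let $D$ be the $(k-1)$-fold additive convolution of $g^2$ with itself. Let $f$ be one of $D$, $Q*D$ and $(t+c)^2*g^2*D$. For $0<s<\pi/2$, Poisson summation applied to $f(t)e^{-\sigma t}$ gives
\begin{equation}\label{poisson}
\frac2\pi\sum_{j\in\mathbb Z}e^{z_js}\widehat f(z_j)=f(s)+\sum_{n\ge1}e^{-\sigma n\pi/2}f(s+n\pi/2).
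\end{equation}
The third function is nonnegative, has transform $XP^k$, and takes the value $I$ at $L$. This proves the first bound.

Next, since $K\ge K_1$, Lemma~\ref{fiber} gives
\[J\ge\int_{L-M}^LQ(\ell)D(L-\ell)\,d\ell\ge(Q*D)(L)-\int_0^{L-M}Q^+(\ell)D(L-\ell)\,d\ell.\]
Taking $f=D$ in \eqref{poisson} shows that $D(s)\le\frac2\pi e^{\sigma s}P(\sigma)^{k-1}d^*$ for $M\le s\le L$. So the last integral is at most $Zd^*\Gamma$.

Finally, the hypotheses imply $|Q(\ell)|\le0.06e^{4\ell}$, whence $|(Q*D)(s)|\le0.06e^{4s}P(4)^{k-1}$. Taking $f=Q*D$ in \eqref{poisson} now gives $(Q*D)(L)\ge Z(\sum\zeta_j-\varepsilon)$.
\end{proof}

It remains to bound $E$. Put $\Phi=\int_0^4g(t)\log(4/t)\,dt$. For $w>z\ge0$ define
\begin{multline*}
\mathcal E(u,b;w,z)=\Phi e^{\alpha_1L}\Bigl(X(w)+\frac LkY(w)\Bigr)\frac{k\,g(u)^2}{uw}\,e^{w(L-b)+z(b-u)}\\
\times\left(P(w)+\frac1{uw}\int_u^\infty g(t)^2e^{-zt}\,dt\right)^{k-1}.
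\end{multline*}

\begin{lemma}\label{bad}
Under Assumption~\ref{shape},
\[E\le\sum_{j=0}^2\mathcal E(u_j,1-u_{j+1}/2;w,z),\]
where $w>z\ge0$ may be chosen separately for each $j$.
\end{lemma}

\begin{proof}
Consider the part of $E$ in which $U(r,u)>b$, where $u=u_j$ and $b=1-u_{j+1}/2$. Write $x=L-\sum t_i$. Since $g(t_1)\ge e^{-\alpha_1L}$, on the support of $F$ we have
\[F(\bt)\int F(t,\bt')K(t)\,dt\le\Phi e^{\alpha_1L}(x+c)(x+c+t_1)\prod_{i=1}^kg(t_i)^2.\]
The range of summation is symmetric. We may therefore replace $t_1$ in the factor $x+c+t_1$ by the average of the $t_i$, which is at most $L/k$.

Write $t_i=v_i+U_i$ with $U_i=U(r_i,u)$. Drop the coprimality conditions between the $r_i$, and drop the smoothness condition on the factors of size $v_i$. Now use \eqref{mean} together with Buchstab's asymptotic formula for integers without small prime factors. Since Buchstab's function is at most $1$, the normalized sum is in the limit at most the corresponding integral against
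\[\prod_{i=1}^kdv_i\,\bigl(\delta_0(dU_i)+u^{-1}1_{U_i\ge u}\,dU_i\bigr),\]
where $\delta_0$ is the unit mass at $0$.

Some $U_i$ is nonzero. At the cost of a factor $k$ we may assume that $U_1\ge u$, and then $g(t_1)\le g(u)$. For $i\ge2$ with $U_i>0$ we use $g(t_i)\le g(U_i)$. On the region of integration,
\[w\Bigl(L-b-x-\sum_iv_i\Bigr)+z\Bigl(b-u-\sum_{i\ge2}U_i\Bigr)=(w-z)\Bigl(\sum_iU_i-b\Bigr)+z(U_1-u)\ge0.\]
Multiply the integrand by the exponential of the left side, change the variable $U_1$ to $x$, and discard the constraints linking the variables. The integral then factors, and its value is $\mathcal E(u,b;w,z)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section we choose the parameters and check the hypothesis of Theorem~\ref{sieve}. Whenever four numbers are listed, they refer to $k=22,43,79,138$ in that order.

\begin{proof}[Proof of Theorem~\ref{main}]
We take the following parameters.
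\[
\begin{array}{c|cccccc}
k&(L,M)&c&(a_2,a_3)&(\alpha_1,\alpha_2,\alpha_3)&(u_0,u_1,u_2)&\sigma\\ \hline
22&(1.060,1.000)&0.028&(1.4,0.8)&(2,18,70)&(0.025,0.08,0.3)&12\\
43&(1.055,1.014)&0.020&(2.5,3.2)&(2,27,120)&(0.009,0.025,0.2)&13\\
79&(1.048,1.023)&0.016&(3.6,7.3)&(2,38,205)&(0.005,0.025,0.2)&16\\
138&(1.044,1.028)&0.012&(4.3,13)&(3,52,315)&(0.003,0.025,0.2)&18
\end{array}
\]
The left side of \eqref{level} is $1.995$, $1.998$, $1.992$, $1.989$, so Assumption~\ref{shape} holds.

We have $\Phi<1.78$, $2.00$, $2.12$, $1.83$. In every case $\int_0^\infty g<0.631$ and $\int_0^\infty tg(t)\,dt<0.255$. Since $|K_1(t)|\le\log^+(4/t)+0.4t$, it follows that
\[|Q(\ell)|\le0.631\,(2.12+0.8\cdot0.255)(\ell+c)^2<1.5(\ell+c)^2.\]
Hence Theorem~\ref{series} applies.

\smallskip\noindent\emph{Truncation of the series.}
Let $\rho_j=|P(z_j)|/P(\sigma)$. For positive $a,b$ we have the identity
\[\Re\frac1{(a+\omega\sqrt{-1})(b-\omega\sqrt{-1})}=\frac1{a+b}\left(\frac a{a^2+\omega^2}+\frac b{b^2+\omega^2}\right),\]
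which shows that $\rho_j$ decreases with $|j|$. Also $\rho_j\le g(0)^2/(4|j|P(\sigma))$. Therefore
\[\sum_{|j|>20}\rho_j^{k-1}\le\frac{g(0)^4\rho_{20}^{k-3}}{160\,P(\sigma)^2}.\]
The $j$th terms of $\sum\xi_j$ and of $d^*$ have absolute value at most $\rho_j^{k-1}$, and $|\zeta_j|\le1.5\rho_j^{k-1}/P(\sigma)$. Here $P(\sigma)\approx0.2365$, $0.4590$, $0.7129$, $0.9396$ and $\rho_{20}<0.42$, $0.62$, $0.77$, $0.87$. So the terms with $|j|>20$ contribute less than $10^{-5}$ to each of the three series.

The remaining terms are elementary and even in $j$, and they decay quickly. To aid verification we list the first six, each to within $0.001$.
\[
\begin{array}{cc|rrrrrr}
k&&j=0&j=1&j=2&j=3&j=4&j=5\\ \hline
22&\xi_j&1&0.557&0.034&-0.036&0.001&0.001\\
&\zeta_j&0.514&0.301&0.044&-0.012&-0.001&0.000\\ \hline
43&\xi_j&1&0.634&0.152&-0.011&-0.008&0.001\\
&\zeta_j&0.368&0.231&0.063&0.002&-0.002&0.000\\ \hline
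79&\xi_j&1&0.702&0.236&0.013&-0.015&-0.002\\
&\zeta_j&0.248&0.174&0.062&0.008&-0.002&-0.001\\ \hline
138&\xi_j&1&0.756&0.329&0.066&-0.010&-0.007\\
&\zeta_j&0.172&0.129&0.057&0.014&0.000&-0.001
\end{array}
\]

\smallskip\noindent\emph{The correction terms.}
We have $\log Z\approx-25.88$, $-26.96$, $-17.78$, $1.98$, and $\varepsilon<0.0005$ in every case. The integrand of $\Gamma$ is a constant multiple of the increasing elementary function $Q^+$ times $e^{-\sigma\ell}$, so bounds for $\Gamma$ can be checked by upper Riemann sums. In Lemma~\ref{bad} we use the following pairs $(w,z)$.
\[
\begin{array}{c|cccc}
&k=22&k=43&k=79&k=138\\ \hline
j=0&(200,9)&(580,12)&(1200,15)&(2200,17)\\
j=1&(85,4)&(220,9)&(400,8)&(700,8)\\
j=2&(38,1)&(55,2)&(90,2)&(140,2)
\end{array}
\]

\smallskip\noindent\emph{Conclusion.}
Evaluating these expressions gives the bounds in Table~\ref{values}.

\begin{table}[ht]
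\centering
$\begin{array}{c|ccccc}
k&\sum\xi_j\le&\sum\zeta_j\ge&d^*\le&\Gamma\le&2E/Z\le\\ \hline
22&2.115&1.1770&1.2&0.0087&0.0040\\
43&2.538&0.9535&1.7&0.0034&0.0003\\
79&2.871&0.7311&1.9&0.0014&0.0001\\
138&3.269&0.5710&2.2&0.0005&0.0001
\end{array}$
\medskip
\caption{Bounds for the Quantities in Theorem~\ref{series} and Lemma~\ref{bad}}\label{values}
\end{table}

By Theorem~\ref{series},
\[\frac{k(J-2E)}{4I}\ge\frac k4\cdot\frac{\sum\zeta_j-0.0005-d^*\Gamma-2E/Z}{\sum\xi_j}.\]
By Table~\ref{values}, the right side exceeds $3.02$ for $k=22$, exceeds $4.01$ for $k=43$, exceeds $5.006$ for $k=79$, and exceeds $6.008$ for $k=138$. Theorem~\ref{sieve} therefore applies with $\nu=3,4,5,6$, respectively. Choosing admissible sets of least diameter gives
\[\widetilde G_3\le H(22),\qquad\widetilde G_4\le H(43),\qquad\widetilde G_5\le H(79),\qquad\widetilde G_6\le H(138).\qedhere\]
\end{proof}

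\end{document}
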